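\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\def\RR{{\mathbb R}}
\def\bigo{{\mathcal O}}
\def\e{{\mathrm e}}
\def\iu{\mathrm{i}}
\def\eps{\varepsilon}
\def\err{\mathrm{err}}
\def\merr{\overline{\mathrm{err}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{algorithm}[theo]{Algorithm}
\numberwithin{equation}{section}

\title[Charged-particle dynamics with magnetic nulls]{Limits of uniform accuracy for charged-particle dynamics under strong magnetic field with null points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the numerical integration of charged-particle dynamics under a strong magnetic field $B(x)/\eps$ that is allowed to vanish. We first prove that a single nondegenerate current-free null rules out every positive order of accuracy uniform in $\eps$. For potentials in a $C^r$ ball, any algorithm that samples the potential at $N$ points has a uniform error of at least $\exp(-C\sqrt{\log N})$, even on average over the initial data. For three known Lie--Trotter splitting schemes the failure occurs with every potential. Then, for a linear magnetic field used as a test problem in the literature, we show that the worst-case cost of a fixed accuracy lies between $\exp(c/\sqrt\eps)$ and $\exp(C/\sqrt\eps)$. In the positive direction, we justify the guiding-centre approximation for almost all initial data without a lower bound on $|B|$. This gives an explicit scheme that converges in the mean uniformly in $\eps$, at a logarithmic rate when the nulls are nondegenerate.
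\\ \\
{\bf Keywords:} Charged-particle dynamics, Magnetic null, Uniform accuracy, Splitting scheme, Lower bound, Guiding centre.
\\ \\
{\bf AMS Subject Classification:} 65L70, 65P10, 65Y20, 70K65, 78A35.
\end{abstract}

\maketitle

\section{Introduction}
Particle simulations of magnetized plasmas rest on the computation of single orbits. This work deals with the charged-particle dynamics (CPD)
\begin{equation}\label{cpd}
\dot x=v,\qquad \dot v=v\times\frac{B(x)}{\eps}+E(x),\qquad 0<t\le T,\qquad x(0)=x_0,\quad v(0)=v_0,
\end{equation}
in $\RR^3$, where $B$ is divergence-free, $E=-\nabla U$, and $\eps\in(0,1]$ is small when the magnetic field is strong. The flow preserves the phase-space volume and the energy $\frac12|v|^2+U(x)$. A \emph{null} is a point $x_*$ with $B(x_*)=0$. It is \emph{nondegenerate} if $\nabla B(x_*)$ is invertible, and \emph{current-free} if $\nabla\times B(x_*)=0$. Nondegenerate nulls persist under perturbations of $B$. They occur, for example, in cusp traps and in magnetic reconnection.

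Where $|B|$ is bounded from below, the motion is described by guiding-centre theory \cite{Northrop}, with rigorous estimates in \cite{FR,HL}. Physicists have long known that the magnetic moment jumps near a zero of the field and that chaotic motion results; see \cite{Howard} for cusps and \cite{NAT} for null lines.

On the numerical side, a central goal is \emph{uniform accuracy}: an error bound $\bigo(h^p)$ in the step size $h$, with constant and cost independent of $\eps$. Wang and Zhao \cite{WZ} proved a uniform first order bound for three Lie--Trotter splittings in the maximal ordering scaling $B=B(\eps x)$, for $h\lesssim\eps$. Based on experiments, they suggested that the bound holds for a general field, and they identified stability as the obstacle to a proof. Higher orders in the maximal ordering scaling have since been obtained \cite{HLW,WWZ}. For general fields there are uniformly accurate multiscale methods \cite{CCLMZ} and error bounds for large steps \cite{FRT,LS}. To our knowledge, all such estimates need $|B|$ to stay away from zero, although the ability to pass between strongly and weakly magnetized regions is an important motivation for full-orbit integrators such as \cite{RC}. The closest result with a vanishing frequency is a positive one: Chartier, Lemou, M\'ehats and Vilmart \cite{CLMV} obtained uniform second order when the frequency is a prescribed function of time with a simple zero.

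In this work we remove the lower bound on $|B|$, and find that the answer for CPD is the opposite. A single nondegenerate current-free null makes every uniform order $p>0$ impossible for all algorithms, even in the mean over the initial data (Theorem~\ref{thm:mean}). The general field tested in \cite[Problem 2]{WZ}, which comes from \cite{HL}, is
\begin{equation}\label{test}
B(x)=\tfrac12(x_2-x_3,\ x_1+x_3,\ x_2-x_1)^\intercal .
\end{equation}
Its matrix is symmetric with eigenvalues $\frac12,\frac12,-1$, so it has such a null. Hence the bound suggested in \cite{WZ} fails for this very problem if orbits near the null are admitted. For \eqref{test} we also determine the worst-case cost of a fixed accuracy up to the constant in the exponent: it is exponential in $\eps^{-1/2}$, and a splitting scheme attains it (Theorems~\ref{thm:worst} and~\ref{thm:upper}). Uniform \emph{convergence} in the mean nevertheless survives, for every smooth field whose zero set has measure zero. For vacuum fields and magnetohydrostatic equilibria with nondegenerate nulls, the outcome is a dichotomy: a positive uniform order is attainable if and only if there is no null (Corollary~\ref{cor}).

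The underlying mechanism is a phase-dependent kick at the null, followed by a long excursion that shears the phase. This picture is familiar in physics \cite{Howard,CS}; at zero angular momentum, \eqref{test} reduces to the $x^2y^2$ potential studied in \cite{CS}. The kick of a linear oscillator whose frequency passes through zero is discussed in \cite{DD}. We prove a $C^1$ asymptotic formula for the four-dimensional return map near an arbitrary nondegenerate current-free null, and show that the kick never degenerates. We combine this with a nested-interval construction in the manner of \cite{Moser} and with the hidden-bump argument of information-based complexity \cite{TWW}.

Section~\ref{sec:method} describes the schemes and the class of algorithms. Section~\ref{sec:lower} states and proves the lower bounds, Section~\ref{sec:upper} establishes the convergence results, and Section~\ref{sec:con} concludes.

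\section{Numerical methods}\label{sec:method}
Throughout, $B,U\in C^\infty(\RR^3)$, $\nabla\cdot B=0$, and $U$ is bounded from below. We fix $T>0$, $\rho\ge2$ and an arbitrary integer $r\ge3$, and set
$$D=\{(x_0,v_0):|x_0|\le\rho,\ |v_0|\le\rho\},\qquad
\mathcal U=\{\tilde U\in C^\infty(\RR^3):\|\tilde U-U\|_{C^r}\le1\}.$$
By energy conservation, solutions with data in $D$ and potential in $\mathcal U$ are bounded on $[0,T]$, uniformly in $\eps$. Positive constants $c,C$, and those implied by $\lesssim$, may depend on $B,U,T,\rho,r$ only.

Let $\widehat B(x)v=v\times B(x)$. The following schemes are those analysed in \cite{WZ}.

\begin{algorithm}[Splitting methods]\label{alg:split}
With $v_*^n=\e^{\frac h\eps\widehat B(x^n)}v^n$ and $\bar E^n=\int_0^1E(sx^n+(1-s)x^{n+1})\,ds$, set
\begin{align*}
\text{S1-AVF:}\quad&x^{n+1}=x^n+hv_*^n+\tfrac{h^2}2\bar E^n,&&v^{n+1}=v_*^n+h\bar E^n;\\
\text{S1-SV:}\quad&x^{n+1}=x^n+hv_*^n+\tfrac{h^2}2E(x^n),&&v^{n+1}=v_*^n+\tfrac h2\big(E(x^n)+E(x^{n+1})\big);\\
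\text{S1-VP:}\quad&x^{n+1}=x^n+hv^{n+1},&&v^{n+1}=v_*^n+\textstyle\int_0^h\e^{\frac s\eps\widehat B(x^n)}E(x^n)\,ds.
\end{align*}
In S1-AVF one takes the solution $x^{n+1}$ close to $x^n$.
\end{algorithm}

Where $B\neq0$, put $b=B/|B|$ and $\mathsf p(x,v)=\big(x,\ v\cdot b,\ |v\times b|^2/(2|B|)\big)$. The guiding-centre system for $Y=(\bar x,u,\mu)$ is
\begin{equation}\label{gc}
\dot{\bar x}=u\,b(\bar x),\qquad \dot u=F(\bar x,\mu):=-b\cdot\nabla(\mu|B|+U),\qquad\dot\mu=0,\qquad Y(0)=\mathsf p(x_0,v_0).
\end{equation}

\begin{algorithm}[Guiding-centre method]\label{alg:gc}
Apply the explicit Euler method to \eqref{gc} and take $x^n=\bar x^n$. If an iterate is a null, keep it fixed from then on.
\end{algorithm}

\begin{algorithm}[Hybrid method]\label{alg:hyb}
For $h<1$, use S1-SV if $\eps\ge1/|\log h|$, and Algorithm~\ref{alg:gc} otherwise.
\end{algorithm}

The output $x^{\rm num}(t)$ of each scheme is the polygon through the points $x^n$ at times $nh$. The lower bounds apply to a much larger class.

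\begin{defi}
An \emph{$N$-point algorithm} knows $\eps$, $B$ and $(x_0,v_0)$ exactly. It may evaluate the potential, with all its derivatives, at $N$ adaptively chosen points. After arbitrary measurable computations it returns a curve $x^{\rm num}:[0,T]\to\RR^3$.
\end{defi}

For example, Algorithm~\ref{alg:hyb} with $h=T/N$ is an $(N+1)$-point algorithm. We measure only the error in the position:
$$\err=\min\Big\{1,\ \sup_{0\le t\le T}|x^{\rm num}(t)-x(t)|\Big\},\qquad \merr=\frac1{|D|}\int_D\err\ dx_0\,dv_0 .$$

\section{Lower bounds in the presence of a null}\label{sec:lower}

\subsection{Main results}

\begin{theo}[No uniform order]\label{thm:mean}
Suppose that $B$ has a nondegenerate current-free null $x_*$ with $|x_*|<\rho$. There are $c,C,\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(a)] Every $N$-point algorithm with $N\le\exp(c\log^2\eps)$ has $\merr\ge\eps^C$ for some potential in $\mathcal U$.
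\item[(b)] For the potential $U$ itself, each scheme of Algorithm~\ref{alg:split} has $\merr\ge\eps^C$ whenever $\exp(-c\log^2\eps)\le h\le\eps$.
\end{itemize}
\end{theo}

\begin{theo}[Exponential cost]\label{thm:worst}
Let $B$ be given by \eqref{test} and let $U=0$. There are $c,\eps_0>0$, and for each $\eps\le\eps_0$ an initial datum in $D$, such that every $N$-point algorithm with $N\le\exp(c/\sqrt\eps)$ has $\err\ge c$ at this datum for some potential in $\mathcal U$.
\end{theo}

\begin{rem}
Taking $h=\eps^k$ with large $k$ in (b) shows that $\merr\lesssim h^p$ fails for every $p>0$, even under a restriction $h\le\eps^{k_0}$ with arbitrary $k_0$. This covers Problem~2 of \cite{WZ} with its own potential. It does not conflict with the experiment there, which uses one fixed initial datum, and it says nothing against uniform bounds along orbits that stay away from nulls.
\end{rem}

\begin{rem}\label{rem:mhs}
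If $(\nabla\times B)\times B$ is a gradient, as in vacuum or in magnetohydrostatic equilibrium, then every nondegenerate null is current-free. We recall the reason. Let $A=\nabla B(x_*)$ and $j=\nabla\times B(x_*)$. The matrix $S:x\mapsto j\times Ax$ is symmetric and satisfies $A^\intercal S+SA=0$. Since $A$ is invertible and trace-free, no two of its eigenvalues sum to zero. Hence $S=0$ and $j=0$.
\end{rem}

\subsection{Passage through the null}
The matrix $\nabla B(x_*)$ is symmetric, invertible and trace-free. After an orthogonal change of coordinates it equals
$$\lambda\operatorname{diag}(-\alpha,-\beta,1),\qquad\alpha,\beta>0,\quad\alpha+\beta=1.$$
We may assume $\lambda>0$, because the point reflection in $x_*$ reverses the sign of $\lambda$ in \eqref{cpd}. Put $\ell=\sqrt{\eps/\lambda}$ and $x=x_*+\ell X$, and measure time in units of $\ell$. Then
\begin{equation}\label{scaled}
X'=V,\quad V'=V\times B_\ell-\nabla U_\ell,\qquad B_\ell=\frac{B(x_*+\ell X)}{\lambda\ell},\quad U_\ell=U(x_*+\ell X)-U(x_*).
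\end{equation}
With $X=(y_1,y_2,z)$, the limit $\ell\to0$ is the \emph{model system}
\begin{equation}\label{model}
y_1''=zy_2'+\beta z'y_2,\qquad y_2''=-zy_1'-\alpha z'y_1,\qquad z''=\alpha y_1y_2'-\beta y_2y_1',
\end{equation}
which we consider at unit speed, on $\RR^3\times\mathbb S^2$. It is invariant under the half-turn $\sigma(y_1,y_2,z)=(y_1,-y_2,-z)$.

For $z>0$ introduce $\omega=(a_1,a_2,q_1,q_2)$ and the action $J$ by
\begin{equation}\label{omega}
a=\frac{y'}{\sqrt z},\qquad q_1=z^\beta\Big(y_2-\frac{y_1'}z\Big),\qquad q_2=z^\alpha\Big(y_1+\frac{y_2'}z\Big),\qquad J=\tfrac12|a|^2 .
\end{equation}
The momenta conjugate to $y_1,y_2$ are $y_1'-\beta zy_2$ and $y_2'+\alpha zy_1$. For fixed $z$, the pairs $(a_1,a_2)$ and $(q_1,q_2)$ are therefore canonical. Write $\nabla^\perp f=(f_{a_2},-f_{a_1},f_{q_2},-f_{q_1})$, and let $R_\theta$ be the flow of $\nabla^\perp J$, which rotates $a$ and fixes $q$. For any function $z(t)>0$, the first two equations of \eqref{model} become
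\begin{equation}\label{omegaeq}
\omega'=z\nabla^\perp J+z'\nabla^\perp G,\qquad
G=\beta z^{-\beta-\frac12}q_1a_2+\alpha z^{-\alpha-\frac12}q_2a_1+\frac{\beta-\alpha}{2z}a_1a_2 .
\end{equation}
Note that $G$ has zero average under $R_\theta$. With $P=z'-G$ conjugate to $z$, the model is the Hamiltonian system of
\begin{equation}\label{ham}
H=\tfrac12(P+G)^2+zJ\qquad\text{on}\quad H=\tfrac12 .
\end{equation}
Indeed, the equations for $\omega$ and $z$ are immediate, and the one for $P$ follows from the conservation of $H$.

Linearization about the axis gives
\begin{equation}\label{lin}
y_1''=ty_2'+\beta y_2,\qquad y_2''=-ty_1'-\alpha y_1,\qquad z=t .
\end{equation}
We label its solutions by $w=(y_1,y_2,y_1',y_2')|_{t=0}$. Define $\omega(t)$ by \eqref{omega}, after applying $\sigma$ if $t<0$. Then there are symplectic matrices $S_\pm$ with
\begin{equation}\label{scatt}
\omega(t)=R_{\pm t^2/2}\big(S_\pm+\bigo(1/|t|)\big)w,\qquad t\to\pm\infty .
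\end{equation}
To see this for $t>0$, note that $\hat\omega=R_{-t^2/2}\omega$ solves $\hat\omega'=\mathsf N\hat\omega$, where the entries of $\mathsf N$ are combinations of $t^{-s}\e^{\iu jt^2/2}$ with $s>\frac12$ and $j\ne0$. Thus $\mathsf N_1=\int_t^\infty\mathsf N=\bigo(t^{-3/2})$, and $(\hat\omega+\mathsf N_1\hat\omega)'=\mathsf N_1\mathsf N\hat\omega=\bigo(t^{-2})\hat\omega$. The case $t<0$ is the same.

The incoming and outgoing actions are the quadratic forms
$$J_\pm(w)=J(S_\pm w)=\lim_{t\to\pm\infty}\frac{|y'(t)|^2}{2|t|}.$$
Define matrices $M_i$ and quadratic forms $Q_i$ by
$$\e^{\theta M_0}=S_-^{-1}R_\theta S_-,\quad M_1w=(y_1',y_2',0,0),\quad M_2w=(0,0,\beta y_2,-\alpha y_1),\quad Q_i(w)=dJ_+(w)M_iw .$$
The form $Q_0$ measures how the outgoing action depends on the incoming gyrophase. The matrices $M_1$ and $M_2$ will describe the effects of a hidden bump and of the splitting error.

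\begin{lem}[Nondegeneracy]\label{lem:Q}
None of $Q_0,Q_1,Q_2$ vanishes identically.
\end{lem}
\begin{proof}
We compute the planes $\mathcal K_\pm=\ker J_\pm$. Let $\nu=\frac\beta2+\frac14$, and with the modified Bessel functions put $f(s)=\sqrt s\,K_\nu(s^2/2)$ and $g(s)=\sqrt s\,K_{1-\nu}(s^2/2)$. These functions are positive, decay like Gaussians, and are $\bigo(s^{-\beta})$ and $\bigo(s^{-\alpha})$ at $s=0$. The identity $(s^\nu K_\nu(s))'=-s^\nu K_{1-\nu}(s)$ gives
$$sf'+\beta f=-s^2g,\qquad sg'+\alpha g=-s^2f .$$
With $\varpi=\e^{3\pi\iu/4}$, integration by parts shows that
$$y_1(t)=\int_0^\infty f(s)\e^{\varpi st}ds,\qquad y_2(t)=-\iu\int_0^\infty g(s)\e^{\varpi st}ds$$
solve \eqref{lin}. Their derivatives are bounded for $t\ge0$, so the real and imaginary parts have $J_+=0$. Moreover, \eqref{lin} is invariant under $y(t)\mapsto y(-t)$. With $f_j=\int_0^\infty s^jf\,ds>0$ and $g_j=\int_0^\infty s^jg\,ds>0$, we obtain
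\begin{equation}\label{kernel}
\mathcal K_\pm=\big\{\big(f_0\Re\zeta,\ g_0\Im\zeta,\ \pm f_1\Re(\varpi\zeta),\ \pm g_1\Im(\varpi\zeta)\big):\zeta\in\mathbb C\big\}.
\end{equation}

If $Q_0\equiv0$, then $\e^{\theta M_0}$ preserves $\mathcal K_+$. This group fixes $\mathcal K_-$ pointwise and rotates its symplectic complement, and these are its only invariant planes. But $\mathcal K_+\ne\mathcal K_-$, and the two vectors with $\zeta=1$ have symplectic product $\sqrt2f_0f_1\ne0$. This is a contradiction.

If $Q_i\equiv0$ for $i=1$ or $2$, then $J_+$ is invariant under $\e^{sM_i}=\mathrm{Id}+sM_i$. The range of $M_i$ must then be $\mathcal K_+$. That range is $\{y'=0\}$ or $\{y=0\}$, contrary to \eqref{kernel}.
\end{proof}

\subsection{The return map}
We use $w=(y,y')$ as coordinates for upward crossings of the plane $z=0$. A particle with small $w$ follows the axis, is reflected by the growing field, and returns to the plane. Applying $\sigma$ to the point of return gives a new upward crossing $\Pi(w)$.

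For small $\eta,\kappa>0$ put
$$\Lambda=\eta^{-\kappa},\qquad\Omega=\{w:|w|\le2\Lambda\eta,\ J_+(w)\ge\Lambda^{-20}\eta^2\}.$$
For a map $F$ and a matrix $S$, write $F\approx S$ if $|F(w)-Sw|\le\eta^{5/4}$ and $\|dF-S\|\le\eta^{1/4}$. The symbol $o(1)$ refers to $\eta\to0$.

\begin{lem}[Return map]\label{lem:return}
There are $m,C_1>0$ and $0<\kappa\le\frac1{200}$ such that the following holds for all small $\eta$. Consider a vector field within $C^1$-distance $\eta^m$ of the model on $\{|X|\le\eta^{-3}\}\times\mathbb S^2$. Its orbit through $w\in\Omega$ returns to $z=0$ after a time $(2+o(1))/J_+(w)$, reaches the height $(\frac12+o(1))/J_+(w)$, and has $|z'|\ge\frac12$ while $z\le1$. Moreover,
\begin{equation}\label{return}
\Pi(w)=F_-\big(R_{\Theta(w)}F_+(w)\big),\qquad\Theta(w)=\frac2{3J(F_+(w))^2},
\end{equation}
where $F_+\approx S_+$ on $\Omega$ and $F_-\approx S_-^{-1}$ on $\{|\omega|\le\Lambda^2\eta\}$.

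A Lipschitz curve that starts at $w$ and solves the equation up to a defect $\vartheta\le\eta^m$ returns within $\eta^{-C_1}\vartheta$ of $\Pi(w)$.
\end{lem}

\begin{proof}
Let $L=\eta^{-1/2}$. We write $f=\bigo_*(g)$ if $|f|\lesssim\Lambda^Cg$, with $C$ independent of $\kappa$, and the same bound holds after applying $\eta\partial_w$ or $\eta\partial_\omega$. For functions of $(z,P,\omega)$ we also allow $z\partial_z$ and $\partial_P$. Any fixed number of derivatives is allowed, except for maps defined by the perturbed flow, where one derivative is meant. The number $\kappa$ is chosen last.

\textbf{Motion below the height $2L$.}
Take $z$ as the independent variable. For $0\le z\le1$, the model differs from \eqref{lin} by cubic terms in $(y,y')$. For $1\le z\le2L$, equation \eqref{omegaeq} reads
$$\frac{d\omega}{dz}=\nabla^\perp G\pm z(1-2zJ)^{-1/2}\nabla^\perp J ,$$
which differs from its linearization by $\bigo_*(z^2\eta^3)$. The linear propagators are bounded by \eqref{scatt}, and $L^3\eta^3=\eta/L$. Gronwall's inequality, for the equation and for its variational equation, gives
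\begin{equation}\label{core}
\omega|_{z=L}=R_{\pm L^2/2}S_\pm w+\bigo_*(\eta/L).
\end{equation}
The upper sign refers to the departure from $w$. The lower sign refers to an arrival that is labelled $w$ after applying $\sigma$. For large $m$, the perturbation of the vector field does not affect \eqref{core}.

\textbf{Normal form.}
We work in the region $L/2\le z\le\Lambda^{21}\eta^{-2}$, $|P|\le2$, $|\omega|\le\Lambda^3\eta$. To the product of $z^{-s}P^j$ and a homogeneous polynomial of degree $p\ge2$ in $\omega$, assign the order $s+p/2$. Let $\mathcal P_k$ be the set of finite sums of such terms of order at least $k$. Since $|\omega|^2\le\Lambda^{27}/z$, every element of $\mathcal P_k$ is $\bigo_*(\eta^2z^{1-k})$. Furthermore,
$$G\in\mathcal P_{3/2},\qquad\{\mathcal P_k,\mathcal P_l\}\subset\mathcal P_{k+l-1},\qquad\{P^2,\mathcal P_k\}\subset\mathcal P_{k+1}.$$

Suppose that
\begin{equation}\label{nf}
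H=\tfrac12P^2+zJ+Z+\mathcal R,
\end{equation}
where $Z\in\mathcal P_3$ is invariant under $R_\theta$ and $\mathcal R\in\mathcal P_k$ has zero average. By \eqref{ham} this holds with $k=\frac32$. Choose $W\in\mathcal P_{k+1}$ with $z\{J,W\}=-\mathcal R$, and compose $H$ with the time-one flow of $W$. This removes $\mathcal R$. The new terms are $\{\frac12P^2,W\}$, $J\{z,W\}$, $\{Z+\mathcal R,W\}$ and the iterated brackets, and they all lie in $\mathcal P_{k+3/2}\subset\mathcal P_3$. Their averages are added to $Z$.

Given $n$, we repeat this step finitely many times, using Taylor's formula with remainder to collect the terms of order at least $n$. We arrive at \eqref{nf} with
$$Z=\bigo_*(\eta^2z^{-2}),\qquad\mathcal R=\bigo_*(\eta^2z^{1-n}).$$
All generators belong to $\mathcal P_{5/2}$. Hence the transformation moves $\omega$ by $\bigo_*(\eta z^{-3/2})$, and it moves $z$ and $P$ by $\bigo_*(\eta^2z^{-3/2})$. In particular, \eqref{core} remains true in the new variables, which we use from now on.

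\textbf{Motion above the height $L$.}
As long as $J\ge\frac12\Lambda^{-20}\eta^2$, we have $P'=-(1+o(1))J$. So $P$ can serve as the independent variable. First omit $\mathcal R$ and the perturbation. Solving $H=\frac12$ for $z$ gives
$$z=\frac{1-P^2}{2J}+z_1(P,\omega),\qquad z_1=\bigo_*(z^{-2}),\qquad\frac{d\omega}{dP}=\nabla^\perp z ,$$
where $z_1$ is invariant under $R_\theta$. We remove the flow of the first term by setting
$$\omega=R_{\theta(P,J)}\hat\omega,\qquad\theta(P,J)=\int_P^1\frac{1-s^2}{2J^2}\,ds=\frac{(1-P)^2(2+P)}{6J^2}.$$
This substitution is symplectic and preserves $J$ and $z_1$. Therefore $d\hat\omega/dP=\nabla^\perp z_1(P,\hat\omega)$.

For small $\kappa$, all the changes of variables, their inverses and $1/P'$ have derivatives up to order three bounded by a power of $1/\eta$ that is independent of $n$ and $m$. We can thus fix $n$ and $m$ so large that the full equation is
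\begin{equation}\label{slow}
\frac{d\hat\omega}{dP}=\nabla^\perp z_1(P,\hat\omega)+\bigo(\eta^{10})\qquad\text{in }C^1 ,
\end{equation}
and that $\mathcal R$ is also $\bigo(\eta^{10})$ in $C^1$ as a function of $(P,\hat\omega)$.

On $z\ge L$ we have $z\gtrsim\Lambda^{-C}(1-P^2)\eta^{-2}$ and $1-P^2\gtrsim\Lambda^{-C}L\eta^2$. Hence $\int z^{-2}|dP|\lesssim\Lambda^C\eta^2/L$. Since $\nabla^\perp z_1=\bigo_*(z^{-2}/\eta)$, the flow of \eqref{slow} differs from the identity by $\bigo_*(\eta/L)$. In particular $J=(1+o(1))J_+(w)$ throughout. This justifies the assumed bounds, and gives the stated duration and height.

\textbf{Matching.}
On $z=L$, equation \eqref{nf} and the invariance of $Z$ give
$$\frac{1-P^2}{2J}=L+\bigo_*(L^{-2})$$
as a function of $\hat\omega$. So the entrance and exit surfaces are graphs $P=P_\pm(\hat\omega)$ with $1\mp P_\pm=\bigo_*(L\eta^2)$. Near them the right-hand side of \eqref{slow} is $\bigo_*(L^{-2}/\eta)$. By the implicit function theorem, the passage from one graph to the other is still $\hat\omega\mapsto\hat\omega+\bigo_*(\eta/L)$.

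Using $\theta(P,J)+\theta(-P,J)=2/(3J^2)$ and $L^3\eta^2=1/L$, we find
$$\theta(P_+,J)=\frac{L^2}2+\bigo_*(1/L),\qquad\theta(P_-,J)=\frac2{3J^2}-\frac{L^2}2+\theta_1,\qquad\theta_1=\bigo_*(1/L).$$
Let $F_+(w)$ be the value of $R_{\theta_1}\hat\omega$ at the exit. By \eqref{core}, $F_+(w)=S_+w+\bigo_*(\eta/L)$, and the exit point is $R_{-L^2/2}R_{\Theta(w)}F_+(w)$. Let $F_-(\omega)$ label the arrival at $z=0$ from the exit point $R_{-L^2/2}\omega$. By \eqref{core} again, $F_-(\omega)=S_-^{-1}\omega+\bigo_*(\eta/L)$. Choosing $\kappa$ so small that $\Lambda^C/L=o(\eta^{1/4})$ proves \eqref{return}.

Finally, a defect $\vartheta$ adds a forcing $\bigo(\eta^{-C}\vartheta)$ to the equation of each stage. The propagators in the variables used above, and the changes of variables between the stages, have Lipschitz constants $\bigo(\eta^{-C})$. This gives the last assertion.
\end{proof}

Call $w$ \emph{regular} if $|w|\le\Lambda\eta$ and $|Q_0(w)|\ge\Lambda^{-8}\eta^2$. Since $|Q_0|\lesssim|w|J_+^{1/2}$, a regular point has $J_+\gtrsim\Lambda^{-18}\eta^2$, and its $\eta^{3/2}$-neighbourhood lies in $\Omega$. Define the cone
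$$\mathcal C(w)=\{\Delta:|dJ_+(w)\Delta|\ge\Lambda^{-10}\eta|\Delta|\}.$$
If $|w|\le\Lambda\eta$ and $|Q_i(w)|\ge\Lambda^{-8}\eta^2$, then for real $d$
\begin{equation}\label{cone}
\Delta=d\big(M_iw+\bigo(\Lambda\eta^{5/4})\big)\quad\Longrightarrow\quad\Delta\in\mathcal C(w),\quad\eta^{3/2}|d|\le|\Delta|\le\eta^{1/2}|d| .
\end{equation}
Indeed, $\frac12\Lambda^{-8}\eta^2|d|\le|dJ_+(w)\Delta|\lesssim\Lambda\eta|\Delta|$ and $|\Delta|\lesssim\Lambda\eta|d|$.

\begin{lem}[Expansion]\label{lem:exp}
Let $w$ and $w^+=\Pi(w)$ be regular, let $\Delta\in\mathcal C(w)$ with $|\Delta|\le\eta^{3/2}$, and put $\tau=\Theta(w+\Delta)-\Theta(w)$. Then
\begin{equation}\label{tau}
\eta^{-9/2}|\Delta|\le|\tau|\le\eta^{-11/2}|\Delta| .
\end{equation}
If $|\tau|\le\eta$ and $|f|\le|\Delta|/\eta$, then $\Delta^+=\Pi(w+\Delta)+f-w^+$ satisfies
$$\Delta^+\in\mathcal C(w^+),\qquad\eta^{-3}|\Delta|\le\eta^{3/2}|\tau|\le|\Delta^+|\le\eta^{3/2}.$$
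\end{lem}
\begin{proof}
Since $F_+\approx S_+$,
$$J(F_+(w+\Delta))-J(F_+(w))=dJ_+(w)\Delta+\bigo(\Lambda\eta^{5/4}|\Delta|).$$
The modulus of this difference lies between $\Lambda^{-11}\eta|\Delta|$ and $\Lambda^2\eta|\Delta|$. Both values of $J$ lie between $\Lambda^{-21}\eta^2$ and $\Lambda^3\eta^2$. Hence $\Lambda^{-20}|\Delta|\lesssim\eta^5|\tau|\lesssim\Lambda^{65}|\Delta|$, which gives \eqref{tau}.

If $|\tau|\le\eta$, then with $\omega=R_{\Theta(w)}F_+(w)$ the argument of $F_-$ in \eqref{return} changes by
$$\tau\nabla^\perp J(\omega)+\bigo(\Lambda\eta\tau^2+|\Delta|).$$
Now $F_-\approx S_-^{-1}$ and $|f|\le\eta^{7/2}|\tau|$ give $\Delta^+=\tau\big(M_0w^++\bigo(\Lambda\eta^{5/4})\big)$. We conclude by \eqref{cone}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}\label{ss:mean}
Let $\eta=\ell^{1/m_1}$, where $m_1$ is a large constant. Consider \eqref{scaled} on an energy level $|V|^2+2U_\ell=\mathcal E\in[1,1+\ell]$. In terms of $X$, $V/|V|$ and arclength, it is a vector field whose $C^1$-distance from the model on $|X|\le\eta^{-3}$ is $\bigo(\ell\eta^{-9})$. So Lemma~\ref{lem:return} applies to it and to its image under $\sigma$. The successive crossings of $z=0$ obey $w_{j+1}=\Pi_j(w_j)$, where $\Pi_j$ alternates between the two return maps.

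\textbf{A set of unstable data.}
By \eqref{return} there is $C_0\ge2$ with $|\Pi_j(w)|\le C_0|w|$ for regular $w$. Put
$$k=\lfloor\log\Lambda/\log C_0\rfloor\gtrsim|\log\eps| .$$
Call $w_0$ \emph{good} if $|w_0|\le\eta$, the points $w_0,\dots,w_k$ are regular, and $|Q_i(w_0)|\ge\Lambda^{-8}\eta^2$ for $i=1,2$.

By Lemma~\ref{lem:Q}, each $Q_i$ has a nonzero second derivative in some direction. Integrating along lines in this direction gives
$$\big|\{|w|\le\Lambda\eta:\ |Q_i(w)|<\Lambda^{-8}\eta^2\}\big|\lesssim\Lambda^{-4}\eta\,(\Lambda\eta)^3=\eta^4/\Lambda .$$
If $|w_0|\le\eta$, then the first nonregular $w_j$ with $j\le k$ lies in this set for $i=0$. The maps $w_0\mapsto w_j$ are injective and preserve the flux measure $dy\,dV_1dV_2=(1+o(1))\,dw$. Hence the points of $\{|w_0|\le\eta\}$ that are not good have measure $\bigo(k\eta^4/\Lambda)=o(\eta^4)$.

Let $D_0$ be the set of data with $\mathcal E\in[1,1+\ell]$ that start in $z<0$ and make a good crossing within scaled time $\ell$. Then $D_0\subset D$. By Liouville's theorem its volume in the original variables is
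\begin{equation}\label{vol}
|D_0|\gtrsim\eta^4\ell^5\ge\eps^C .
\end{equation}

\textbf{Separation.}
Fix a datum in $D_0$, with orbit $(X,V)$. Let $t_*$ exceed the time of the crossing $w_k$ by one. Then $t_*=o(\eta^{-3})$, and in particular $\ell t_*<T$.

We shall compare this orbit with Lipschitz curves $(\tilde X,\tilde V)$ that have the following properties, as long as they stay in $|\tilde X|\le\eta^{-3}$. First, $\tilde X(0)=X(0)$, $|\tilde X'-\tilde V|\le\eta^9$ and $|\tilde V'|\lesssim\eta^{-3}$. Second, the successive crossings of $z=0$ are within $\eta^8$ of points $\tilde w_j$ such that
\begin{equation}\label{pseudo}
\tilde w_0=w_0+d\big(M_iw_0+\bigo(\eta^2)\big),\qquad|\tilde w_{j+1}-\Pi_j(\tilde w_j)|\le\eta^{1/2}d\quad\text{while }\tilde w_j\in\Omega,
\end{equation}
where $i\in\{1,2\}$ and $\eta^{2k}\le d\le\eta^9$. We claim that then
\begin{equation}\label{sep}
\sup_{0\le t\le t_*}|\tilde X-X|\ge\eta^{20}.
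\end{equation}

Suppose not. Difference quotients over intervals of length $\eta^{23/2}$ give $|\tilde V-V|\lesssim\eta^8$. The crossings of $X$ are uniformly transversal, so $\Delta_j=\tilde w_j-w_j=\bigo(\eta^8)$ for $j\le k$. By \eqref{cone}, $\Delta_0\in\mathcal C(w_0)$ and $|\Delta_0|\ge\eta^{3/2}d$. We can now apply Lemma~\ref{lem:exp} $k$ times. At each step \eqref{tau} gives $|\tau|\le\eta$, and the error in \eqref{pseudo} is at most $|\Delta_0|/\eta\le|\Delta_j|/\eta$. Therefore $|\Delta_k|\ge\eta^{-3k+3/2}d>1$, a contradiction.

\textbf{Hidden bumps.}
Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, with support in $(0,1)$ and $\|\chi\|_{C^r}\le1$. With $\varsigma=\ell/(2N)$, set
\begin{equation}\label{bump}
\chi_l(z)=(\ell\varsigma)^r\chi(z/\varsigma-l),\quad 0\le l<2N,\qquad d=\int\chi_l\,dz .
\end{equation}
As functions of $x$, the potentials $U+\chi_l$ belong to $\mathcal U$. The bumps are supported in disjoint slabs inside $0<z<\ell$, and
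\begin{equation}\label{logd}
d\le\ell,\qquad|\log d|\lesssim\log N+|\log\eps| .
\end{equation}

To find the effect of a bump, take $z$ as the independent variable in $0\le z\le\ell$. There the third component of $B_\ell$ and $\nabla U_\ell$ are $\bigo(\ell)$. The equations for $w=(y,V_1,V_2)$ thus have the form
$$\frac{dw}{dz}=f(z,w)+\frac{M_1w+\bigo(\ell)}{V_3},\qquad V_3=\pm\big(\mathcal E-2U_\ell-V_1^2-V_2^2-2\chi_l\big)^{1/2},$$
and the bump enters only through $V_3$. It changes $1/V_3$ by $\pm\chi_l(1+\bigo(|w|^2+\ell))$. Hence one crossing of the slab changes $w$, compared with the motion without the bump, by
\begin{equation}\label{kick}
\pm d\big(M_1w+\bigo(|w|^3+\ell)\big).
\end{equation}
Replacing $V$ by $V/|V|$ does not alter this estimate.

Let $(\tilde X,\tilde V)$ be the orbit for $U+\chi_l$ with the same datum. After its $j$th crossing of the slab, counted from $j=0$, it follows an orbit for $U$. Let $\tilde w_j$ be the nearby crossing of $z=0$ of that orbit. Then \eqref{kick} gives \eqref{pseudo} with $i=1$. By \eqref{logd}, $d\ge\eta^{2k}$ if $N\le\exp(c\log^2\eps)$ with small $c$. So \eqref{sep} holds.

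\textbf{Proof of (a).}
Run the algorithm with the potential $U$ and a datum in $D_0$. At least $N$ of the $2N$ slabs contain no evaluation point. For each such slab the algorithm returns the same curve for $U+\chi_l$ as for $U$. By \eqref{sep}, the two errors add up to at least $\ell\eta^{20}$. Averaging over $l$, integrating over $D_0$ and using \eqref{vol}, we get
$$\merr(U)+\frac1{2N}\sum_{l=0}^{2N-1}\merr(U+\chi_l)\gtrsim\ell\eta^{20}|D_0|\ge\eps^C .$$
This proves (a).

\textbf{Proof of (b).}
The scaled step size is $\hat h=h/\ell\lesssim\ell$. For $|X|\le\eta^{-3}$ and $|V|\le2$, all three schemes take the form
\begin{align*}
X^{n+1}&=X^n+\hat h\,\e^{\hat h\widehat B_\ell(X^n)}V^n+\bigo(\ell\hat h^2),\\
V^{n+1}&=\e^{\hat h\widehat B_\ell(X^n)}V^n-\hat h\nabla U_\ell(X^n)+\bigo(\eta^{-C}\ell\hat h^2).
\end{align*}
In this step the exponents $C$ are independent of $m_1$. Put $\tilde V^n=\e^{\hat h\widehat B_\ell(X^n)/2}V^n$. In the variables $(X^n,\tilde V^n)$, the magnetic part of the scheme is the Strang splitting. The local error in these variables is therefore
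$$\bigo\big(\eta^{-C}(\hat h^3+\ell\hat h^2)\big)=\bigo(\eta^{-C}\ell\hat h^2).$$

Join the points $(X^n,\tilde V^n)$ by pieces of exact orbits, with a linear correction on each step. The resulting curve solves \eqref{scaled} with defect $\bigo(\eta^{-C}\ell\hat h)$, and on $[0,t_*]$ its energy is $\mathcal E+\bigo(\eta^{-C}\ell\hat h)$. After passing to $\tilde V/|\tilde V|$ and arclength, the last assertion of Lemma~\ref{lem:return} applies. For large $m_1$ it gives the second relation in \eqref{pseudo} with $d=\hat h/2$.

The curve starts at $X(0)$ with velocity $V(0)+d\,V(0)\times B_\ell(X(0))+\bigo(d^2)$. The first two components of $V(0)\times B_\ell(X(0))$ are $(\beta y_2,-\alpha y_1)+\bigo(\eta^3+\ell)$, and the plane $z=0$ is reached in time $\bigo(\ell)$. This gives the first relation in \eqref{pseudo} with $i=2$.

The assumptions on $h$ ensure $\eta^{2k}\le d\le\eta^9$, so \eqref{sep} holds. The polygon is within $\bigo(\hat h)=o(\eta^{20})$ of $\tilde X$. Thus $\err\ge\frac12\ell\eta^{20}$ on $D_0$, and (b) follows from \eqref{vol}. \qed

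\subsection{Proof of Theorem \ref{thm:worst}}
Here $\alpha=\beta=\frac12$ and $\ell=\sqrt\eps$, and \eqref{scaled} is exactly the model. So $\Pi$ is a single map, to which Lemmas~\ref{lem:return} and~\ref{lem:exp} apply at every small scale $\eta$.

\textbf{Reduction to two dimensions.}
The angular momentum $y_1y_2'-y_2y_1'+\frac12z|y|^2$ is conserved, also in the presence of a potential depending on $z$. We restrict attention to
$$\Sigma=\{w\neq0:y_1y_2'=y_2y_1'\}.$$
Write $w=(\xi,\xi')\in\mathbb C^2$ with $\xi=y_1+\iu y_2$. Every point of $\Sigma$ is a real pair up to a rotation about the axis. Hence $\Sigma$, modulo rotations and dilations, is a circle.

The forms $J_\pm$ are invariant under rotations, hence Hermitian. By \eqref{kernel}, $J_\pm=c_0|\xi'\mp k_0\varpi\xi|^2$ with $c_0,k_0>0$. On real pairs this reads
$$J_\pm=c_0\big(\xi'^2\pm\sqrt2k_0\xi\xi'+k_0^2\xi^2\big).$$
Both forms are positive definite there, and $J_+/J_-$ has the range $[3-2\sqrt2,3+2\sqrt2]$.

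On $\mathbb C^2$, the form $J_-$ is a Hermitian form with real coefficients plus a multiple of the angular momentum. Its flow $\e^{\theta M_0}$ therefore preserves $\Sigma$, and up to rotations it moves real pairs around the ellipses $J_-=\text{const}$. This flow is complex linear, with one eigenvalue $1$ and the other $\e^{\iu\theta}$ or $\e^{-\iu\theta}$. So $J_+(\e^{\theta M_0}w)$ is a trigonometric polynomial of degree one. Consequently the circle has an angular coordinate $\phi$, which the flow advances by $\theta$, such that
\begin{equation}\label{mult}
J_+=(3+2\sqrt2\cos\phi)J_-,\qquad Q_0=-2\sqrt2\,J_-\sin\phi\qquad\text{on }\Sigma .
\end{equation}
Let $\mathcal A\subset(0,\pi)$ be the closed arc on which $J_+/J_-$ decreases from $2$ to $\frac12$.

For $w\in\Sigma$ with $|w|$ comparable to $\eta$, formula \eqref{return} gives $\Pi(w)=\e^{\Theta M_0}S_-^{-1}S_+w+o(|w|)$. Letting $\eta\to0$ shows that $S_-^{-1}S_+$ preserves $\Sigma$. It conjugates each rotation to its inverse, so it induces a continuous map $\psi$ of the circle. Thus
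\begin{equation}\label{reduced}
J_-(\Pi w)=(1+o(1))J_+(w),\qquad\phi(\Pi w)=\Theta(w)+\psi(\phi(w))+o(1).
\end{equation}

\textbf{Steering.}
Say that a path in $\Sigma$ \emph{winds at level $I$} if $I\le J_+\le1.2I$ along it and a continuous lift of $\phi\circ\Pi$ covers an interval of length $6\pi$. By \eqref{reduced}, the second condition holds if $\phi$ stays near $\mathcal A$ and $\Theta$ varies by a sufficiently large constant. Since $\Theta=(\frac23+o(1))J_+^{-2}$, this is the case for small $I$ if $\phi\in\mathcal A$ and $J_+$ runs through $[I,1.2I]$.

Suppose that $w(s)$ winds at a small level $I$, and that $w^+(s)=\Pi(w(s))+o(\sqrt I)$ is a continuous path in $\Sigma$. Then a subpath of $w^+$ runs through $\mathcal A$. On it $0.99I\le J_-\le1.21I$, so by \eqref{mult} $J_+$ takes all values in $[0.61I,1.98I]$. Hence
\begin{equation}\label{steer}
\text{$w^+$ has a subpath that winds at level $I$, and one that winds at level $0.7I$.}
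\end{equation}

\textbf{A trapped orbit.}
On real pairs, $Q_1=\xi'\partial_\xi J_+$ vanishes in at most two directions. Choose a ray with $\phi\in\mathcal A$ on which $Q_1\neq0$. Then fix a small $\eta$, independent of $\eps$. The segment $\eta^2\le J_+\le1.2\eta^2$ of the ray winds at level $\eta^2$. By \eqref{steer} and nested closed intervals, it contains a point $w_0$ whose iterates satisfy
$$\phi(w_j)\in\mathcal A,\qquad\eta^2\le J_+(w_j)\le1.2\eta^2\qquad\text{for all }j\ge0 .$$
By \eqref{mult} all $w_j$ are regular, and $|Q_1(w_0)|\ge\Lambda^{-8}\eta^2$. We take the crossing $w_0$ as the initial datum. For $U=0$, the orbit stays within $\bigo(\ell)$ of the null for all times.

\textbf{Release by a hidden bump.}
Run the algorithm with $U=0$, and choose a slab in \eqref{bump} that contains no evaluation point. The output is then the same for all the potentials $s\chi_l$, $0\le s\le1$. Define the crossings $\tilde w_j(s)\in\Sigma$ as in Section~\ref{ss:mean}, and put
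$$\Delta_j(s)=\tilde w_j(s)-w_j,\qquad\tau_j(s)=\Theta(\tilde w_j(s))-\Theta(w_j).$$
These quantities are continuous in $s$ and vanish at $s=0$. By \eqref{kick}, for small $\eps$ the two relations in \eqref{pseudo} hold with $i=1$ and with $sd$ in place of $d$.

As long as $\max_s|\tau_i(s)|\le\eta$ for all $i<j$, Lemma~\ref{lem:exp} gives
$$\Delta_j(s)\in\mathcal C(w_j),\qquad\eta^{-3j+3/2}sd\le|\Delta_j(s)|\le\eta^{3/2}.$$
So there is a first index $j\lesssim|\log d|$ with $\max_s|\tau_j(s)|>\eta$. Let $s_*$ be the first value with $|\tau_j(s_*)|=\eta$. By Lemma~\ref{lem:exp}, the path $\tilde w_{j+1}(s)$, $0\le s\le s_*$, stays within $\eta^{3/2}$ of $w_{j+1}$, and
$$|\tau_{j+1}(s_*)|\ge\eta^{-9/2}\eta^{3/2}\eta=\eta^{-2}.$$
Hence this path winds at level $0.9J_+(w_{j+1})$.

Now apply \eqref{steer} repeatedly, lowering the level by the factor $0.7$ each time. Stop at the first level $I\le\ell/c_1$, where $c_1$ is a small constant. At these levels the kicks \eqref{kick} are $\bigo(d|w|)$, so \eqref{steer} does apply. We obtain a value of $s$ for which the next excursion reaches a distance of at least $c_1/3$ from the null in the original variables.

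The durations of these last excursions grow geometrically. By \eqref{logd}, the total time in the original units is at most
$$C\ell|\log d|+Cc_1\le C\sqrt\eps\,(\log N+|\log\eps|)+Cc_1 .$$
This is less than $T$ if $c_1$, $c$ and $\eps$ are small and $N\le\exp(c/\sqrt\eps)$. The orbits for $0$ and $s\chi_l$ then separate by at least $c_1/4$ on $[0,T]$, while the algorithm returns the same curve for both. One of the two errors is at least $c_1/8$. \qed

\section{Convergence in general case}\label{sec:upper}
We now turn to upper bounds. No assumption is made on the current.

\begin{theo}[Convergence without a lower bound on $|B|$]\label{thm:upper}
The following statements hold for data in $D$ and $0<h,\eps\le1$. The bounds in (a), (b) and (d) are uniform over the potentials in $\mathcal U$.
\begin{itemize}
\item[(a)] For every $B$, the scheme S1-SV satisfies $\err\lesssim h\exp(C/\sqrt\eps)$.
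\item[(b)] If $B$ has no null, then $\err\lesssim h/\eps^2$ for S1-SV, and $\err\lesssim h+\eps$ for Algorithm~\ref{alg:gc}.
\item[(c)] If the zero set of $B$ has measure zero, then for Algorithm~\ref{alg:gc} and almost every datum, $\err\to0$ as $h+\eps\to0$.
\item[(d)] If all nulls are nondegenerate, then Algorithm~\ref{alg:gc} satisfies $\merr\lesssim(h+\eps)^\gamma$ for some $\gamma>0$.
\end{itemize}
Consequently, for Algorithm~\ref{alg:hyb}, $\sup_{0<\eps\le1}\merr$ tends to zero as $h\to0$ in case (c), and it is $\bigo(|\log h|^{-\gamma})$ in case (d).
\end{theo}

Part (a) shows that Theorem~\ref{thm:worst} is sharp up to the constant in the exponent. Part (b) is elementary and is included to make the next statement self-contained; see \cite{CCLMZ} for much more accurate methods in that case. Let
$$e_N=\inf\ \sup_{0<\eps\le1}\ \sup_{\tilde U\in\mathcal U}\ \merr ,$$
where the infimum is taken over all $N$-point algorithms.

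\begin{cor}[Dichotomy]\label{cor}
Suppose that all nulls of $B$ are nondegenerate, current-free and contained in $\{|x|<\rho\}$. If there is no null, then $e_N\lesssim N^{-1/3}$. Otherwise, for large $N$,
$$\exp\big(-C\sqrt{\log N}\big)\le e_N\lesssim(\log N)^{-\gamma}.$$
\end{cor}
\begin{proof}
Without nulls, switch between the two methods of (b) at $\eps=h^{1/3}$. With a null, use Algorithm~\ref{alg:hyb} for the upper bound, and Theorem~\ref{thm:mean}(a) with $c\log^2\eps=\log N$ for the lower bound.
\end{proof}

The proof of Theorem~\ref{thm:upper} has three parts.
\begin{itemize}
\item Section~\ref{ss:split} treats the splitting scheme.
\item Section~\ref{ss:avg} compares \eqref{cpd} with \eqref{gc} along an orbit that avoids the nulls.
\item Section~\ref{ss:most} shows that most orbits avoid the nulls and are polynomially stable.
\end{itemize}

\subsection{Proof for the splitting scheme}\label{ss:split}
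On bounded sets, the local error of S1-SV is $\bigo(h^2/\eps)$ in $x$ and in $v$. Let $\mathsf L$ bound the Lipschitz constants of the exact flow, up to time $T$, on a large ball. Transporting the local errors with the exact flow gives a global error $\bigo(\mathsf Lh/\eps)$. If this bound is small, the numerical solution stays in the ball by induction. If not, the claim follows from $\err\le1$.

In the norm $|\delta x|+\sqrt\eps|\delta v|$, the coefficient matrix of the variational equation of \eqref{cpd} is $\bigo(\eps^{-1/2})$. Hence $\mathsf L\lesssim\exp(C/\sqrt\eps)$, which proves (a).

If $B$ has no null, choose a smooth right-handed orthonormal frame $(e_1,e_2,b)$. As in \cite{CCLMZ}, use the time $s=\int|B(x)|\,dt$. The unknowns
$$x,\qquad v\cdot b,\qquad\e^{\iu s/\eps}\,v\cdot(e_1+\iu e_2),\qquad t$$
solve a system whose Jacobian is bounded uniformly in $\eps$. Their variations at fixed $s$ are therefore bounded by a constant times the initial variation. Passing to fixed $t$ costs a factor $|dv/ds|\lesssim1/\eps$. So $\mathsf L\lesssim1/\eps$, which gives the first bound in (b).

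\subsection{Averaging away from the nulls}\label{ss:avg}
The map $\mathsf p$ is invariant under rotations of $v$ about $b$. Along \eqref{cpd} it therefore satisfies $\frac d{dt}\mathsf p=g:=(v\cdot\nabla_x+E\cdot\nabla_v)\mathsf p$.

The average $\langle g\rangle$ over these rotations is the right-hand side of \eqref{gc}, evaluated at $\mathsf p$. For the first component this is clear. For the second, the average is $E\cdot b+\frac12|v\times b|^2\,\nabla\cdot b$, and $\nabla\cdot b=-b\cdot\nabla|B|/|B|$. For the third it follows from the conservation of $\frac12u^2+\mu|B|+U$ by both systems.

Let $\mathsf p_1$ be the solution with zero average of $(v\times B)\cdot\nabla_v\mathsf p_1=\langle g\rangle-g$. Where $|B|\gtrsim\delta$, this function and its first derivatives are $\bigo(\delta^{-C})$. So $\mathsf p+\eps\mathsf p_1$, evaluated along \eqref{cpd}, solves \eqref{gc} with defect and initial error $\bigo(\eps\delta^{-C})$. The Euler polygon has defect $\bigo(h\delta^{-C})$.

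Suppose that the solution $Y$ of \eqref{gc} satisfies $|B(\bar x)|\ge\delta$ on $[0,T]$. Let $\Gamma\ge1$ bound the propagators of its variational equation between any two times in $[0,T]$. In a $c\delta$-neighbourhood of $Y$, the vector field has second derivatives $\bigo(\delta^{-C})$. By variation of constants, the maximal distance $e$ of either approximate solution from $Y$ obeys
$$e\lesssim\Gamma\delta^{-C}(h+\eps+e^2).$$
A continuity argument gives $e\lesssim\Gamma\delta^{-C}(h+\eps)$ whenever $\Gamma^2\delta^{-2C}(h+\eps)$ is small. Since $\err\le1$, in all cases Algorithm~\ref{alg:gc} satisfies
\begin{equation}\label{gcerr}
\err\lesssim\Gamma^2\delta^{-C}(h+\eps).
\end{equation}
Without nulls, $\delta^{-1}$ and $\Gamma$ are bounded. This completes the proof of (b).

\subsection{Proof for fields with nulls}\label{ss:most}
Since $\nabla\cdot B=0$, the local flow of \eqref{gc} preserves the measure $d\mathsf m=|B|\,d\bar x\,du\,d\mu$. Up to the factor $2\pi$, this is the image of Lebesgue measure under $\mathsf p$. On the orbits under consideration, $|\bar x|$, $|u|$ and $\mu|B|$ are bounded. By Fubini's theorem,
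\begin{equation}\label{fubini}
\big|\{\text{data in $D$ for which $Y$ spends a time at least $t_0$ in a set $S$}\}\big|\lesssim\mathsf m(S)/t_0 .
\end{equation}
Arguments of this type go back to \cite{Aizenman}.

\textbf{Avoidance of the nulls.}
An orbit that goes from $|B|\ge2\delta$ to $|B|=\delta$ spends a time $\gtrsim\delta$ in the shell $\delta\le|B|\le2\delta$. Let $\mathsf v(\delta)$ be the volume of $\{0<|B|\le2\delta\}$ within a ball containing all the orbits, so that $\mathsf v(\delta)\to0$. The part of the shell with $\mu\le M$ has $\mathsf m$-measure $\bigo(M\delta\,\mathsf v(\delta))$. By \eqref{fubini}, the data with $\mu\le M$ whose orbit crosses the shell have measure $\bigo(M\mathsf v(\delta))$.

Let $\delta\to0$ and then $M\to\infty$. For almost every datum with $B(x_0)\neq0$, the solution of \eqref{gc} thus exists on $[0,T]$ with $\min|B(\bar x)|>0$. Then $\Gamma$ is finite, and \eqref{gcerr} proves (c).

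From now on let all nulls be nondegenerate. There are finitely many in the ball, and near each of them $|B|$ is comparable to the distance. The whole shell then has $\mathsf m$-measure $\bigo(\delta^3)$. So $|B(\bar x)|\ge\delta$ on $[0,T]$, except for a set of data of measure $\bigo(\delta^2)$.

On the remaining orbits $\mu\lesssim1/\delta$, and
\begin{equation}\label{ueq}
\ddot u=\mathsf a(t)u,\qquad\mathsf a=b\cdot\nabla F=\bigo(\delta^{-2}).
\end{equation}
If $|u|+|\dot u|\le\delta^2$ at some time, then $|u|\lesssim\delta^2$ on an adjacent interval of length $\delta$. The set $\{|u|\lesssim\delta^2\}$ has $\mathsf m$-measure $\bigo(\delta^2)$. By \eqref{fubini}, outside a set of data of measure $\bigo(\delta)$ we therefore have
\begin{equation}\label{typical}
|B(\bar x)|\ge\delta,\qquad|u|+|\dot u|\ge\delta^2\qquad\text{on }[0,T].
\end{equation}
We now show that \eqref{typical} implies $\Gamma\lesssim\delta^{-C}$.

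\textbf{Stability across the field lines.}
Let $\Phi_s$ be the flow of $b$. Starting from any time $t_0$, we can write
$$\bar x(t)=\Phi_{s(t)}(\bar x(t_0)),\qquad\dot s=u,\qquad\ddot s=F\big(\Phi_s(\bar x(t_0)),\mu\big).$$
The arc of the field line between $\bar x(t_0)$ and $\bar x(t)$ has bounded length and lies in $\{|B|\ge\delta\}$. Since $\|\nabla b\|\lesssim1/|B|$, we have $\|d\Phi_s\|\le\exp(C\int ds/|B|)$, with the integral taken once along this arc.

At a null $x_*$, the matrix $A=\nabla B(x_*)$ is invertible and trace-free, so it has no eigenvalue on the imaginary axis. Hence there is a quadratic form $\mathsf q$ in $x-x_*$ with $B\cdot\nabla\mathsf q\gtrsim|x-x_*|^2$ in a ball of some radius $2r_0$ about $x_*$. Within this ball the arc satisfies
$$\frac{d\mathsf q}{ds}\gtrsim\frac{|\mathsf q|+\delta^2}{|B|}.$$
Each visit therefore contributes $\bigo(|\log\delta|)$ to $\int ds/|B|$. Only boundedly many visits reach the concentric ball of radius $r_0$, and outside these smaller balls $|B|\gtrsim1$. Thus $\|d\Phi_s\|\lesssim\delta^{-C}$.

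\textbf{Stability along the field lines.}
For a unit variation of $Y(t_0)$, the variation $s_1$ of $s$ now solves
$$\ddot s_1=\mathsf a(t)s_1+\bigo(\delta^{-C}).$$
By \eqref{ueq}, the homogeneous equation, written as a first order system, has the solution $\mathsf u=(u,\dot u)$. By \eqref{typical}, $\delta^2\lesssim|\mathsf u|\lesssim\delta^{-1}$. Write any other solution as $c_1(t)\mathsf u+c_2\mathsf u^\perp/|\mathsf u|^2$. The Wronskian $c_2$ is constant, and $|\dot c_1|\lesssim|c_2|\delta^{-2}|\mathsf u|^{-2}$. So the homogeneous propagator is $\bigo(\delta^{-C})$. It follows that $s_1,\dot s_1=\bigo(\delta^{-C})$, and hence $\Gamma\lesssim\delta^{-C}$.

By \eqref{gcerr} we conclude that
$$\merr\lesssim\delta+\delta^{-C}(h+\eps),$$
and the choice $\delta=(h+\eps)^{1/(C+1)}$ gives (d).

Finally, consider Algorithm~\ref{alg:hyb}. For $\eps\ge1/|\log h|$, part (a) gives $\err\lesssim h\exp(C\sqrt{|\log h|})\lesssim\sqrt h$. For smaller $\eps$ we use (d), or (c) together with dominated convergence. \qed

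\section{Conclusion}\label{sec:con}
We have shown that the lower bound on $|B|$ in the theory of uniformly accurate particle integrators cannot be dropped. One nondegenerate current-free null excludes every positive uniform order, even in the mean. For the test field \eqref{test}, the worst-case cost of a fixed accuracy is exponential in $\eps^{-1/2}$, and the Lie--Trotter splitting is optimal up to the constant in the exponent. An explicit hybrid scheme still converges in the mean, uniformly in $\eps$.

Two questions are left open. The exact decay of $e_N$ between $\exp(-C\sqrt{\log N})$ and $(\log N)^{-\gamma}$ is not determined here, and the lower bounds do not cover nulls that carry a current.

\end{document}
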